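\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}{Hypothesis}

\title{Transition fronts for almost periodic Fisher-KPP equations: a short proof of the Nadin--Rossi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nadin and Rossi determined the average speeds of generalized transition fronts for one-dimensional almost periodic Fisher-KPP equations whose linearization has a positive almost periodic eigenfunction. Without that assumption, they obtained an interval of speeds. We give a short proof of both results in full, including the front of minimal speed, the almost periodicity of the faster fronts and the non-existence of slower ones.

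Besides elementary facts on almost periodic functions, the proof uses only the maximum principle, interior estimates and the Harnack inequality. It needs no homogenization, spreading theorem, criticality theory or theory of critical travelling waves.
\end{abstract}

\noindent{\bf Key-words:} generalized transition fronts, Fisher-KPP equation, almost periodic media, Riccati equation, ancient solutions.

\medskip

\noindent{\bf AMS classification:} 35B08, 35B15, 35B50, 35C07, 35K57.

\section{Introduction and main results}

\subsection{Introduction}

The subject of this note is the equation
\begin{equation}\label{eq}
u_t-\big(a(x)u_x\big)_x=c(x)u(1-u),\qquad t\in\R,\ x\in\R .
\end{equation}
Throughout, $a\in\mathcal C^1(\R)$ and $c\in\mathcal C(\R)$, the functions $a,a',c$ are almost periodic, and
$$a_-:=\inf a>0,\qquad c_-:=\inf c>0 .$$
We write $a_+$, $c_+$ for the suprema. As usual, solutions of \eqref{eq} take their values in $[0,1]$. They are called \emph{entire} when they are defined on $\R\times\R$.

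\begin{defi}
A continuous function $g$ on $\R$ is \emph{almost periodic} (a.p.) if every sequence of translates $g(\cdot+x_n)$ has a uniformly convergent subsequence. A function $U(z,x)$ is \emph{a.p.\ in $x$ uniformly in $z$} if every sequence $U(\cdot,\cdot+x_n)$ has a subsequence converging uniformly on $\R^2$.
\end{defi}

For constant coefficients, the study of \eqref{eq} goes back to Fisher \cite{Fisher} and to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. The speeds of travelling fronts then form the half-line $[2\sqrt{ac},+\infty)$. In periodic media the speeds of pulsating fronts again form a closed half-line \cite{BH02}. For general media, Berestycki and Hamel proposed the following notion.

\begin{defi}[\cite{BH12}]
An entire solution $u$ of \eqref{eq} is a \emph{generalized transition front} if, for some $X:\R\to\R$,
\begin{equation}\label{limits}
u(t,X(t)+x)\to1\ \text{ as }x\to-\infty,\qquad u(t,X(t)+x)\to0\ \text{ as }x\to+\infty,
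\end{equation}
uniformly in $t$. It has \emph{average speed} $w$ if $\frac{X(t)-X(s)}{t-s}\to w$ as $t-s\to+\infty$.
\end{defi}

A localized heterogeneity can destroy all such fronts \cite{NRRZ}. Zlato\v s \cite{Zlatos} built fronts from solutions of the linearized equation, under a condition limiting the heterogeneity. The almost periodic case was treated by Nadin and Rossi \cite{NR}, and its lattice analogue by Liang, Wang, Zhou and Zhou \cite{LWZZ}. Shen \cite{Shen} studied the stability of fronts. Recently Liang, Xu, Zhou and Zhou \cite{LXZZ} showed, for $a\equiv1$, that the upper bound $\underline w$ in Theorem \ref{thm:gen} below cannot be exceeded.

Our purpose is to prove the two theorems of \cite{NR} by elementary means. The statements are due to Nadin and Rossi; the contribution of this note is the proof.

\subsection{Statement of the results}

The linearized operator at $0$ and its generalized principal eigenvalue are
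$$\Lc\phi:=(a\phi')'+c\phi,\qquad
\lambda_1:=\inf\{\lambda\in\R:\ \Lc\psi\le\lambda\psi\text{ in }\R\text{ for some positive }\psi\in\mathcal C^2(\R)\}.$$
We shall see that $c_-\le\lambda_1\le c_+$. The speeds are expressed through the decaying solutions of the linear equation.

\begin{prop}\label{prop:phi}
Let $\gamma>\lambda_1$.
\begin{enumerate}
\item[(i)] Exactly one positive $\phi_\gamma\in\mathcal C^2(\R)$ satisfies $\Lc\phi_\gamma=\gamma\phi_\gamma$, $\phi_\gamma(0)=1$ and $\phi_\gamma(+\infty)=0$.
\item[(ii)] As $|x|\to\infty$, $-\frac1x\ln\phi_\gamma(x)$ tends to a limit $\mu(\gamma)>0$. The function $\mu$ is continuous and nondecreasing, and $\mu(\gamma)\le\sqrt{a_+\gamma}/a_-$.
\end{enumerate}
\end{prop}

Accordingly we set
$$w^*:=\inf_{\gamma>\lambda_1}\frac{\gamma}{\mu(\gamma)}>0,\qquad
\underline\mu:=\lim_{\gamma\searrow\lambda_1}\mu(\gamma),\qquad
\underline w:=\frac{\lambda_1}{\underline\mu}\in(0,+\infty].$$

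\begin{hyp}\label{hyp}
The equation $\Lc\varphi_1=\lambda_1\varphi_1$ has a positive a.p.\ solution $\varphi_1\in\mathcal C^2(\R)$.
\end{hyp}

\begin{thm}[{\cite[Theorem 1.4]{NR}}]\label{thm:main}
Under Hypothesis \ref{hyp}, the infimum $w^*$ is attained, and:
\begin{enumerate}
\item[(i)] Every $w\ge w^*$ is the average speed of a generalized transition front which is increasing in time. If $w>w^*$, this front has the form $U\big(\int_0^x\sigma-t,x\big)$, with $\sigma$ a.p.\ of mean $1/w$ and $U(z,x)$ a.p.\ in $x$ uniformly in $z$.
\item[(ii)] No generalized transition front has an average speed smaller than $w^*$.
\end{enumerate}
\end{thm}

This is a special case of the next result, because Hypothesis \ref{hyp} forces $\underline w=+\infty$ (Proposition \ref{prop:mu0}).

\begin{thm}[{\cite[Theorem 1.5]{NR}}]\label{thm:gen}
Do not assume Hypothesis \ref{hyp}. If $w^*<\underline w$, then $w^*$ is attained and statement (i) above holds for every $w\in[w^*,\underline w)$. Statement (ii) holds in all cases.
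\end{thm}

\subsection{The method and its sources}

We keep the plan of \cite{NR}: fronts faster than $w^*$ are built from $e^{\gamma t}\phi_\gamma$, and the front of speed $w^*$ is controlled by comparing its steepness with theirs. The lattice proof in \cite{LWZZ} has the same plan. The differences lie in the four main steps.

\emph{The linear problem.} All we need comes from the Riccati equation. This is the classical approach to almost periodic Schr\"odinger operators \cite{JM}, and the blow-up argument of Lemma \ref{lem:ric} appears in \cite{Zlatos}. It is used in \cite{NR} for constant $c$. Applied after division by $\varphi_1$, it replaces the theory of critical operators.

\emph{Supercritical fronts.} The subsolution in \cite{NR} depends on the approximate correctors of Lions and Souganidis \cite{LS}. We use an explicit integral instead. The same integral yields uniqueness, and almost periodicity then follows by the standard compactness argument, with no sliding method.

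\emph{Non-existence.} In \cite{NR} this is deduced from the spreading theorem of Berestycki and Nadin \cite{BN}, proved by homogenization. We show directly that a solution stays above a wide Gaussian moving at any speed less than $w^*$, by rescaling at a point where it would fail to do so. Slowly varying test functions come from the Hamilton--Jacobi method \cite{ES,BN}. Rescaling the tail of a front to a solution of the linearized equation is also a known device, see \cite{Hamel,LXZZ}. The bound obtained here is uniform in the starting time, so the least mean arguments of \cite{NR} are not needed for the critical front.

\emph{The critical front.} In place of the critical travelling waves of \cite{Nadin}, we take a limit of supercritical fronts. We only need the classical fact, already used in \cite{KPP}, that a single change of sign is preserved in time. We prove it by doubling the space variable, in the spirit of Karlin and McGregor \cite{KM}.

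\subsection{Standard tools}

The a.p.\ functions form a closed algebra of bounded functions, which contains $1/g$ whenever it contains $g$ and $\inf g>0$. If $g$ is a.p.\ and $\eta>0$, the set of $y$ with $\|g(\cdot+y)-g\|_\infty<\eta$ meets every interval of some fixed length. Moreover $g$ has a mean:
\begin{equation}\label{mean}
\frac1x\int_y^{y+x}g\to\mean g\quad\text{as }|x|\to\infty,\text{ uniformly in }y .
\end{equation}
See \cite{Fink} for these facts.

For equations $V_t=(aV_x)_x+q(t,x)V$ with $q$ bounded, we use the strong maximum principle, the comparison principle for functions of at most exponential growth in $x$, and the interior $W^{1,2}_p$ estimates \cite{Lieberman}. The latter make locally bounded families of solutions locally compact. They also apply to time differences of solutions of \eqref{eq} or of $V_t=\Lc V$, so these solutions are classical.

Finally, let $V\ge0$ solve such an equation in $\R^2$ with $|q|\le c_+$. The Harnack inequality \cite{Moser,AS} states that $V(s,y)\le e^HV(s+\theta,x)$ whenever $|x-y|^2\le\theta\le1$, where $H\geq1$ depends only on $a_\pm$ and $c_+$. Applying it $\lceil t-s+|x-y|^2/(t-s)\rceil$ times along a segment gives
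\begin{equation}\label{harnack}
V(s,y)\le V(t,x)\exp\Big[H\Big(1+t-s+\frac{|x-y|^2}{t-s}\Big)\Big]\qquad\text{for }s<t,\ x,y\in\R .
\end{equation}

\section{The linearized problem}

For $\phi>0$, the equation $\Lc\phi=\gamma\phi$ is equivalent to the Riccati equation
\begin{equation}\label{ric}
m'=F(x,m):=\frac{m^2}{a}+c-\gamma,\qquad\text{where } m:=-\frac{a\phi'}{\phi},
\end{equation}
and $\Lc\phi\le\gamma\phi$ is equivalent to $m'\ge F(x,m)$.

\begin{lem}\label{lem:ric}
Let $A>0$ and $B\in\R$. If $\rho\in\mathcal C^1(\R)$ satisfies $\rho'\ge\rho^2/A-B$ in $\R$, then $\rho^2\le AB$.
\end{lem}

\begin{proof}
Suppose $\rho(x_0)^2>AB$. Replacing $\rho$ by $-\rho(2x_0-\cdot)$ if necessary, we have $\rho(x_0)\ge0$. Then $\rho$ increases on $[x_0,+\infty)$, and $\rho'\ge\eta(1+\rho^2)$ there for some $\eta>0$. This is impossible since $\arctan\rho$ is bounded.
\end{proof}

Taking $A=a_+$ and $B=\lambda-c_-$, we see that
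\begin{equation}\label{bound}
\psi>0,\ \ \Lc\psi\le\lambda\psi\ \text{ in }\R\quad\Longrightarrow\quad\lambda\ge c_-\ \text{ and }\ |a\psi'/\psi|\le\sqrt{a_+\lambda}.
\end{equation}
In particular $\lambda_1\ge c_->0$. The choice $\psi\equiv1$ gives $\lambda_1\le c_+$.

Next, let $\phi$ be a positive solution of $\Lc\phi=\gamma\phi$ tending to $0$ at $+\infty$. Let $\tilde\phi$ be another one, for possibly different data $\tilde a,\tilde c,\tilde\gamma$. The associated functions $m,\tilde m$ are bounded by \eqref{bound}. Differentiating $\phi\tilde\phi\,(m-\tilde m)$ with the help of \eqref{ric}, and integrating over $(x,+\infty)$, we obtain
\begin{equation}\label{green}
(\tilde m-m)(x)=\int_x^{+\infty}\frac{\phi(y)\tilde\phi(y)}{\phi(x)\tilde\phi(x)}\Big[\tilde\gamma-\gamma+c-\tilde c+\Big(\frac1a-\frac1{\tilde a}\Big)m\tilde m\Big](y)\,dy .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:phi}(i)]
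Uniqueness is \eqref{green} with equal data. For existence, take $\lambda\in(\lambda_1,\gamma)$ and $\psi>0$ with $\Lc\psi\le\lambda\psi$. Put $\rho:=-a\psi'/\psi$ and $M:=\sqrt{a_+\gamma}$. Then $\sup|\rho|<M$ and $\rho'\ge F(x,\rho)+\gamma-\lambda$. Hence, for some small $\eta>0$,
$$\rho+\eta<M,\qquad(\rho+\eta)'>F(x,\rho+\eta),\qquad 0<F(x,M).$$
The solution of \eqref{ric} with $m(R)=M$ therefore stays between $\rho+\eta$ and $M$ on $(-\infty,R]$. As $R\to+\infty$, Ascoli's theorem gives a solution $m$ on $\R$ with the same bounds.

The gap $d:=m-\rho$ lies in $[\eta,2M]$ and satisfies $d'\le(m^2-\rho^2)/a=d(2m-d)/a$. Thus $(\ln d)'\le2m/a-\eta/a_+$. Integrating, we find that $\phi_\gamma(x):=\exp(-\int_0^xm/a)$ satisfies
\begin{equation}\label{decay}
\phi_\gamma(y)\le Ce^{-\alpha(y-x)}\phi_\gamma(x)\qquad\text{for all }x\le y,
\end{equation}
with $C=\sqrt{2M/\eta}$ and $\alpha=\eta/(2a_+)$. This is the desired solution.
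\end{proof}

From now on $\sigma_\gamma:=-\phi_\gamma'/\phi_\gamma$ and $m_\gamma:=a\sigma_\gamma$. Applying \eqref{green} to two translates of $\phi_\gamma$ and using \eqref{decay}, we get, for all $y,y'\in\R$,
\begin{equation}\label{lip}
\|m_\gamma(\cdot+y)-m_\gamma(\cdot+y')\|_\infty\le C_\gamma\big(\|a(\cdot+y)-a(\cdot+y')\|_\infty+\|c(\cdot+y)-c(\cdot+y')\|_\infty\big).
\end{equation}
Hence $m_\gamma$ and $\sigma_\gamma$ are a.p.

\begin{proof}[Proof of Proposition \ref{prop:phi}(ii)]
By \eqref{mean} the limit exists and equals $\mean{\sigma_\gamma}$. It is positive by \eqref{decay} and at most $\sqrt{a_+\gamma}/a_-$ by \eqref{bound}. Formula \eqref{green}, with $\tilde a=a$ and $\tilde c=c$, shows that
\begin{equation}\label{mono}
\sigma_{\tilde\gamma}>\sigma_\gamma\quad\text{for }\tilde\gamma>\gamma .
\end{equation}
So $\mu$ is nondecreasing, and \eqref{decay} holds for all $\gamma\ge\gamma_0>\lambda_1$ with the constants of $\gamma_0$. By \eqref{green} again, $\mu$ is Lipschitz continuous on $[\gamma_0,+\infty)$.
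\end{proof}

We say that a sequence $(y_n)$ \emph{defines a limit medium} if the translates of $a,a',c$ by $y_n$ converge uniformly. Every sequence has such a subsequence. The limits $a^*,(a^*)',c^*$ satisfy the standing assumptions, and we denote by $\Lc^*$, $\lambda_1^*$, $\sigma^*_\gamma$ and $\mu^*$ the associated objects.

\begin{lem}\label{lem:hull}
If $(y_n)$ defines a limit medium, then $\lambda_1^*=\lambda_1$, $\mu^*=\mu$, and $\sigma_\gamma(\cdot+y_n)\to\sigma_\gamma^*$ uniformly for each $\gamma>\lambda_1$. In particular, the limit medium has the same speed $w^*$.
\end{lem}

\begin{proof}
By \eqref{lip}, $m_\gamma(\cdot+y_n)$ converges uniformly. The limit $m^*$ solves the Riccati equation of $\Lc^*$, and $\mean{m^*/a^*}=\mu(\gamma)>0$. So $\exp(-\int_0^xm^*/a^*)$ is a positive solution of $\Lc^*\phi=\gamma\phi$ tending to $0$ at $+\infty$. This gives $\lambda_1^*\le\lambda_1$, and the other claims follow from uniqueness. The reverse inequality holds because $\Lc$ is the limit of $\Lc^*$ along $(-y_n)$.
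\end{proof}

\begin{prop}\label{prop:mu0}
Under Hypothesis \ref{hyp}, $\mu(\gamma)\le C\sqrt{\gamma-\lambda_1}$. Hence $\underline w=+\infty$, and Theorem \ref{thm:main} follows from Theorem \ref{thm:gen}.
\end{prop}

\begin{proof}
By \eqref{bound}, $\ln\varphi_1$ is Lipschitz continuous. Since $\varphi_1$ is a.p., it exceeds $\varphi_1(0)/2$ somewhere in every interval of some fixed length. Thus $\inf\varphi_1>0$, and $\ln\varphi_1$ is bounded. By \eqref{ric}, the function $D:=a\varphi_1^2\,(\sigma_\gamma+\varphi_1'/\varphi_1)$ solves
$$D'=\frac{D^2}{a\varphi_1^2}-(\gamma-\lambda_1)\varphi_1^2 .$$
Lemma \ref{lem:ric} gives $D^2\le a_+\|\varphi_1\|_\infty^4(\gamma-\lambda_1)$. Therefore $|\sigma_\gamma+(\ln\varphi_1)'|\le C\sqrt{\gamma-\lambda_1}$, and it remains to take the mean.
\end{proof}

\section{Existence and non-existence of fronts}

We assume $w^*<\underline w$ in this section, except in Section \ref{sec:non}.

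\subsection{Preliminary results}

\begin{lem}\label{lem:gamma}
The infimum $w^*$ is attained. There is a decreasing map $w\mapsto\gamma(w)>\lambda_1$ on $(w^*,\underline w)$ such that $\gamma=\gamma(w)$ satisfies
\begin{equation}\label{kappa}
\frac{\gamma}{\mu(\gamma)}=w,\qquad\mu(\kappa\gamma)>\kappa\mu(\gamma)\ \text{ for some }\kappa\in(1,2].
\end{equation}
\end{lem}

\begin{proof}
The continuous function $\gamma/\mu(\gamma)$ tends to $\underline w$ at $\lambda_1$ and to $+\infty$ at $+\infty$. So it equals $w^*$ at some $\gamma^*>\lambda_1$. Let $\gamma(w)$ be the largest point of $(\lambda_1,\gamma^*)$ at which it equals $w$. Then it is less than $w$ on $(\gamma(w),\gamma^*]$. This gives the monotonicity of the map, and \eqref{kappa} with $\kappa=\min\{2,\gamma^*/\gamma\}$.
\end{proof}

\begin{lem}\label{lem:psi}
Under \eqref{kappa}, the equation $\kappa\gamma\psi-\Lc\psi=\phi_\gamma^\kappa$ has a solution such that $K^{-1}\phi_\gamma^\kappa\le\psi\le K\phi_\gamma^\kappa$ in $\R$, for some constant $K>0$.
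\end{lem}

\begin{proof}
Write $f\asymp g$ if $f/g$ lies between two positive constants. Let $f>0$ be such that $f'/f$ is a.p. By \eqref{mean} and the boundedness of $f'/f$,
$$\int_x^{+\infty}f\asymp f(x)\ \text{ if }\mean{f'/f}<0,\qquad\int_{-\infty}^xf\asymp f(x)\ \text{ if }\mean{f'/f}>0 .$$
With $\phi:=\phi_{\kappa\gamma}$, set
$$\psi(x):=\phi(x)\int_{-\infty}^x\frac1{a(y)\phi(y)^2}\Big(\int_y^{+\infty}\phi\,\phi_\gamma^\kappa\Big)dy .$$
The inner integral is $\asymp(\phi\,\phi_\gamma^\kappa)(y)$. So the outer integrand is $\asymp\phi_\gamma^\kappa/\phi$, whose logarithmic derivative has mean $\mu(\kappa\gamma)-\kappa\mu(\gamma)>0$. Hence $\psi\asymp\phi_\gamma^\kappa$. The equation follows from the identity $(\Lc-\kappa\gamma)(\phi k)=(a\phi^2k')'/\phi$.
\end{proof}

\begin{lem}\label{lem:incr}
Let $u\not\equiv0,1$ be an entire solution of \eqref{eq} which is nondecreasing in $t$. Then for each $x$, the function $u(\cdot,x)$ increases strictly from $0$ to $1$.
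\end{lem}

\begin{proof}
The limits $P$ of $u$ as $t\to\pm\infty$ solve $(aP')'=-cP(1-P)\le0$. They are bounded concave functions of the variable $\int_0^x1/a\in\R$, hence constants, equal to $0$ or $1$. Since $u\not\equiv0,1$, the limit is $0$ at $-\infty$ and $1$ at $+\infty$.

Suppose $u(t_0+h,x_0)=u(t_0,x_0)$ with $h>0$. By the strong maximum principle, $u$ is $h$-periodic for $t\le t_0$. It then vanishes for these times, and so for all times, a contradiction.
\end{proof}

\subsection{Construction and uniqueness of the solution}

Fix $w\in(w^*,\underline w)$, and let $\gamma,\kappa,\psi,K$ be as above. Define
$$\sigma:=\frac{\sigma_\gamma}\gamma,\qquad\tau(x):=\int_0^x\sigma,\qquad v:=e^{\gamma t}\phi_\gamma=e^{\gamma(t-\tau(x))},\qquad\Psi:=e^{\kappa\gamma t}\psi .$$
Then $\sigma$ is a.p.\ with mean $1/w$, and
\begin{equation}\label{Psi}
(\partial_t-\Lc)v=0,\qquad(\partial_t-\Lc)\Psi=v^\kappa,\qquad K^{-1}v^\kappa\le\Psi\le Kv^\kappa .
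\end{equation}

\begin{prop}\label{prop:u}
Equation \eqref{eq} has exactly one entire solution $u$ for which $(u-v)/v^\kappa$ is bounded. It is increasing in $t$, and $v-Cv^\kappa\le u\le v$ for some $C$.
\end{prop}

\begin{proof}
Let $u^s$ solve \eqref{eq} for $t>s$, with $u^s(s,\cdot)=\min\{1,v(s,\cdot)\}$. By comparison, $u^s\le\min\{1,v\}$. Hence $u^s$ decreases, as $s\to-\infty$, to an entire solution $u$. Since $1<\kappa\le2$,
$$(\partial_t-\Lc)(v-u^s)=c\,(u^s)^2\le c_+v^\kappa\ \text{ for }t>s,\qquad v-u^s\le v^\kappa\le K\Psi\ \text{ at }t=s .$$
By \eqref{Psi} and comparison, $v-u^s\le\max\{c_+,K\}\Psi$. This proves the bounds, which show in particular that $u\not\equiv0,1$. For $h>0$, comparing the data at time $s-h$ gives $u^s(t+h,x)\ge u^{s-h}(t,x)$. So $u$ is nondecreasing in $t$, and Lemma \ref{lem:incr} applies.

Now let $D:=u_1-u_2$ be the difference of two solutions as in the statement. Then $|D|\le C\Psi$ and $(\partial_t-\Lc)D+c\,(u_1+u_2)D=0$. By \eqref{Psi}, $e^{-t/K}\Psi$ is a positive supersolution of this equation. Hence $|D(t,x)|\le Ce^{-(t-s)/K}\Psi(t,x)$ for all $s<t$. Letting $s\to-\infty$ gives $D\equiv0$.
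\end{proof}

\subsection{Asymptotics and almost periodicity of the profile}

Set $U(z,x):=u(\tau(x)-z,x)$, so that $u(t,x)=U(\int_0^x\sigma-t,x)$. The profile $U$ is decreasing in $z$, and $U(z,x)\le e^{-\gamma z}$.

\begin{prop}\label{prop:U}
Uniformly in $x$, $U(z,x)$ tends to $1$ as $z\to-\infty$ and to $0$ as $z\to+\infty$. Moreover $U$ is a.p.\ in $x$ uniformly in $z$.
\end{prop}

\begin{proof}
Let $(y_n)$ define a limit medium. By Lemma \ref{lem:hull}, Proposition \ref{prop:u} applies to that medium with the same $\gamma$ and $\kappa$. Call $v^*$ and $u^*$ the corresponding functions. The same lemma shows that $v(t+\tau(y_n),x+y_n)\to v^*(t,x)$.

Every locally uniform limit point of $u(t+\tau(y_n),x+y_n)$ thus solves the limit equation and lies between $v^*-C(v^*)^\kappa$ and $v^*$. By uniqueness it equals $u^*$. Taking $x=0$, we get
\begin{equation}\label{conv}
U(z,y_n)\to u^*(-z,0)
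\end{equation}
locally uniformly in $z$. These functions are monotone in $z$ with values in $[0,1]$, and their limit goes from $1$ to $0$ by Lemma \ref{lem:incr}. So \eqref{conv} holds uniformly in $z\in\R$.

If $z_n\to-\infty$ and $(y_n)$ is arbitrary, \eqref{conv} gives $U(z_n,y_n)\to1$ along a subsequence. This proves the first uniform limit. The second follows from $U\le e^{-\gamma z}$.

Finally, let $(x_n)$ define a limit medium, and suppose that $U(\cdot,\cdot+x_n)$ is not uniformly Cauchy. Then there are subsequences $(x_n')$, $(x_n'')$ and points $\xi_n$ such that
$$\inf_n\|U(\cdot,x_n'+\xi_n)-U(\cdot,x_n''+\xi_n)\|_\infty>0 .$$
After extraction, $(x_n'+\xi_n)$ defines a limit medium. The uniform norm being translation invariant, $(x_n''+\xi_n)$ defines the same one. This contradicts the uniform convergence in \eqref{conv}.
\end{proof}

\subsection{Fronts with supercritical speeds}

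\begin{proof}[Proof of Theorem \ref{thm:gen}(i) for $w>w^*$]
By \eqref{mean},
\begin{equation}\label{tau}
\tau(y+x)-\tau(y)=\frac xw+o(|x|)\quad\text{as }|x|\to\infty,\text{ uniformly in }y .
\end{equation}
In particular $\tau$ is onto, and we can choose $X(t)$ with $\tau(X(t))=t$. Then
$$u(t,X(t)+x)=U\big(\tau(X(t)+x)-\tau(X(t)),\,X(t)+x\big),$$
so \eqref{limits} follows from \eqref{tau} and Proposition \ref{prop:U}. Since $\tau$ is Lipschitz continuous, $|X(t)-X(s)|\to\infty$ as $t-s\to+\infty$. Applying \eqref{tau} to $t-s=\tau(X(t))-\tau(X(s))$ shows that the average speed is $w$.
\end{proof}

\subsection{Non-existence of fronts slower than $w^*$}\label{sec:non}

We start with a Liouville-type property of the linearized equation.

\begin{lem}\label{lem:liou}
Let $w>0$ and $p\in\R$. If $V_t=\Lc V$ has a solution in $(-\infty,0]\times\R$ such that $V\ge e^{p(wt-x)}$, then $w\ge w^*$.
\end{lem}

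\begin{proof}
Fix $\gamma>pw$. For $R>0$, let $\psi_R$ solve $\Lc\psi_R=\gamma\psi_R$ with $\psi_R(R)=0$ and $\psi_R'(R)<0$. Take any $y<R$ such that $\psi_R>0$ on $[y,R)$. The function
$$e^{\gamma t-py}\,\psi_R(x)/\psi_R(y)$$
solves the linearized equation, and for $t\le0$ it is at most $V$ at $x=y$ and at $x=R$. Since $\gamma>pw$, it is also at most $V$ on $[y,R]$ when $-t$ is large. By comparison,
\begin{equation}\label{sturm}
\psi_R(x)\le V(0,x)\,e^{py}\,\psi_R(y)\qquad\text{for }y\le x\le R .
\end{equation}
It follows that $\psi_R>0$ on $(-\infty,R)$. Otherwise, letting $y$ decrease to the largest zero below $R$ would give $\psi_R\equiv0$.

Normalize so that $\psi_R(0)^2+\psi_R'(0)^2=1$, and let $R\to+\infty$ along a subsequence. The limit is a nonnegative, nontrivial solution of $\Lc\psi=\gamma\psi$ in $\R$. It is therefore positive, and $\gamma\ge\lambda_1$. As $\gamma>pw$ was arbitrary, we conclude that $pw\ge\lambda_1$. Thus $p>0$ and $\gamma>\lambda_1$.

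We may now write $\psi=\phi_\gamma\big(A+B\int_0^x(a\phi_\gamma^2)^{-1}\big)$. By \eqref{decay}, the second factor is bounded on $(-\infty,0]$. Inequality \eqref{sturm} at $x=0$ then gives $e^{-py}\le C\phi_\gamma(y)$ for $y\le0$, whence $p\le\mu(\gamma)$. So $w^*\le\gamma/p$, and we let $\gamma\searrow pw$.
\end{proof}

\begin{lem}\label{lem:gauss}
For each $w\in(0,w^*)$ there is $\delta\in(0,1)$ with the following property. Let $u$ be an entire solution of \eqref{eq}, and let
$$G(t,x)=\e\,e^{-\delta(x-y-wt)^2},\qquad0<\e\le\delta,\quad y\in\R .$$
If $u\ge G$ in $[t_0-1/\delta,\,t_0-1]\times\R$, then $u(t_0,\cdot)\ge G(t_0,\cdot)$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $u_n,G_n,t_n$ with parameters $\delta_n\to0$, $\e_n$, $y_n$, and points $x_n$ such that $u_n(t_n,x_n)<g_n:=G_n(t_n,x_n)\le\delta_n$. Set
$$V_n(t,x):=u_n(t_n+t,x_n+x)/g_n,\qquad p_n:=2\delta_n(x_n-y_n-wt_n).$$
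Expanding the square in $G_n$, we find
\begin{equation}\label{Vn}
V_n(t,x)\ge e^{p_n(wt-x)-\delta_n(x-wt)^2}\qquad\text{for }-1/\delta_n\le t\le-1,\ x\in\R .
\end{equation}
The function $V_n$ solves a linear equation with diffusion coefficient $a(x_n+\cdot)$ and zero order coefficient $c(x_n+\cdot)(1-g_nV_n)\in[0,c_+]$. Since $V_n(0,0)<1$, \eqref{harnack} bounds $V_n$ locally in $\{t<0\}$, independently of $n$. Taking $t=-1$ and $x=-w\pm1$ in \eqref{Vn}, we deduce that $(p_n)$ is bounded.

Along a subsequence, $p_n\to p$, the sequence $(x_n)$ defines a limit medium, and $V_n\to V$ locally uniformly in $\{t<0\}$. Since $g_n\to0$, we have $V_t=\Lc^*V$. By \eqref{Vn}, $V\ge e^{p(wt-x)}$ for $t\le-1$. Lemma \ref{lem:liou}, applied to $e^{pw}V(t-1,x)$ in the limit medium, and Lemma \ref{lem:hull} give $w\ge w^*$, a contradiction.
\end{proof}

The next proposition contains statement (ii) of both theorems.

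\begin{prop}\label{prop:lower}
If an entire solution $u$ of \eqref{eq} satisfies \eqref{limits}, then
$$\liminf_{t-s\to+\infty}\frac{X(t)-X(s)}{t-s}\ge w^* .$$
\end{prop}

\begin{proof}
Let $w\in(0,w^*)$, take $\delta$ from Lemma \ref{lem:gauss}, and put $T:=2H/\delta$. Choose $L$ such that $u(s,X(s)-L)\ge1/2$ for all $s$. Fix $s$ and let $y:=X(s)-L$. For $h\in[T,2T]$ we have $x^2\le2(x-wh)^2+8w^2T^2$, so \eqref{harnack} gives
\begin{equation}\label{above}
u(s+h,y+x)\ge\tfrac12e^{-H(1+2T+x^2/T)}\ge\e\,e^{-\delta(x-wh)^2}\qquad\text{for all }x\in\R,
\end{equation}
with $\e\in(0,\delta]$ independent of $s$. Since $T\ge1/\delta$, Lemma \ref{lem:gauss} extends this Gaussian lower bound to $h\le2T+1$, then to $h\le2T+2$, and so on. Hence $u(s+h,y+wh)\ge\e$ for all $h\ge T$.

By \eqref{limits} there is $L'$ such that $u(t,x)<\e$ whenever $x\ge X(t)+L'$. Therefore $X(s+h)-X(s)\ge wh-L-L'$ for all $s\in\R$ and $h\ge T$. Let $h\to+\infty$, and then $w\nearrow w^*$.
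\end{proof}

\subsection{The front of minimal speed}

We write $f\succeq g$ if there is no pair $x<y$ with $f(x)<g(x)$ and $f(y)>g(y)$. This relation is preserved under pointwise limits.

\begin{lem}\label{lem:steep}
Let $u_1,u_2$ solve \eqref{eq} for $t>s$ and be continuous up to $t=s$. If $u_1(s,\cdot)\succeq u_2(s,\cdot)$, then $u_1(t,\cdot)\succeq u_2(t,\cdot)$ for all $t>s$.
\end{lem}

\begin{proof}
The difference $D:=u_1-u_2$ solves $D_t=(aD_x)_x+qD$ with $q$ bounded. On $\{t\ge s,\ x\le y\}$, consider
$$Z(t,x,y):=\max\{-D(t,x),0\}\,\max\{D(t,y),0\}.$$
This function is bounded and continuous, and it vanishes for $t=s$ and for $x=y$. Wherever it is positive, it is a classical solution of
$$Z_t=(a(x)Z_x)_x+(a(y)Z_y)_y+\big(q(t,x)+q(t,y)\big)Z .$$
For $N$ large, $B:=e^{Nt}(1+x^2+y^2)$ is a strict supersolution of this equation. So for any $\eta>0$ there is no first time at which $Z$ touches $\eta B$. Hence $Z\equiv0$, which is the claim.
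\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(i) for $w=w^*$]
Take a decreasing sequence $w_k\to w^*$ in $(w^*,\underline w)$. Let $\gamma_k,\tau_k,v_k,u_k,U_k$ be the objects constructed above for the speed $w_k$. If $n>k$, then $\gamma_n>\gamma_k$, so $\phi_{\gamma_n}/\phi_{\gamma_k}$ is decreasing by \eqref{mono}. Hence $\min\{1,v_n(s,\cdot)\}\succeq\min\{1,v_k(s+h,\cdot)\}$ for all $s,h\in\R$. Applying Lemma \ref{lem:steep} and letting $s\to-\infty$, we obtain $u_n(t,\cdot)\succeq u_k(t',\cdot)$ for all $t,t'$.

Choose $t_n$ with $u_n(t_n,0)=1/2$. A subsequence of $u_n(\cdot+t_n,\cdot)$ converges to an entire solution $u$ with $u(0,0)=1/2$. By Lemma \ref{lem:incr}, $u$ is increasing in $t$ and $0<u<1$. Moreover
\begin{equation}\label{steep}
u(t,\cdot)\succeq u_k(t',\cdot)\qquad\text{for all }t,t'\text{ and }k .
\end{equation}

We first show that $u$ is a front. Given $t$, choose $t'$ with $u_k(t',0)>u(t,0)$. Then $u(t,\cdot)\le u_k(t',\cdot)$ on $(0,+\infty)$ by \eqref{steep}, so $u(t,+\infty)=0$. In the same way $u(t,-\infty)=1$. We can thus choose $X(t)$ with $u(t,X(t))=1/2$.

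By Proposition \ref{prop:U} there is $z_k$ such that $U_k(z_k,\cdot)<1/2<U_k(-z_k,\cdot)$. Using \eqref{steep} with $t'=\tau_k(X(t))\pm z_k$, we get
\begin{equation}\label{trap}
\begin{aligned}
u(t,x)&\le U_k\big(\tau_k(x)-\tau_k(X(t))-z_k,\,x\big)&&\text{for }x\ge X(t),\\
u(t,x)&\ge U_k\big(\tau_k(x)-\tau_k(X(t))+z_k,\,x\big)&&\text{for }x\le X(t).
\end{aligned}
\end{equation}
Together with \eqref{tau} and Proposition \ref{prop:U}, this proves \eqref{limits}.

It remains to find the speed. There is $C_k$ such that
$$u(s,x)\le C_k\,\phi_{\gamma_k}(x)/\phi_{\gamma_k}(X(s))\qquad\text{for all }s,x\in\R .$$
For $x\ge X(s)$ this follows from \eqref{trap} and $U_k\le e^{-\gamma_kz}$. For $x\le X(s)$ it follows from \eqref{decay} and $u\le1$. Comparison with the linearized equation then gives, for $t>s$,
$$\tfrac12=u(t,X(t))\le C_k\exp\big[\gamma_k\big(t-s-\tau_k(X(t))+\tau_k(X(s))\big)\big].$$
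So $\tau_k(X(t))-\tau_k(X(s))\le t-s+C_k'$. By Proposition \ref{prop:lower} and \eqref{tau},
$$w^*\le\liminf_{t-s\to+\infty}\frac{X(t)-X(s)}{t-s}\le\limsup_{t-s\to+\infty}\frac{X(t)-X(s)}{t-s}\le w_k .$$
Letting $k\to\infty$ shows that $u$ has average speed $w^*$. This completes the proof of Theorem \ref{thm:gen}, and hence of Theorem \ref{thm:main}.
\end{proof}

\end{document}
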